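\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Conf}{\mathrm{Conf}}

\title[Kazhdan--Lusztig polynomials for $(B_N,A_{N-1})$]
{Kazhdan--Lusztig polynomials for $(B_N,A_{N-1})$ by varying the boundary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shigechi's ballot strip and binary tree formulas for the parabolic
Kazhdan--Lusztig polynomials of type $(B_N,A_{N-1})$ with unequal parameters.
It is an induction on $N$ in which the parameter of the last Hecke generator is allowed to change.
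The ballot strip formulas are obtained for all positive weight functions at once.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials \cite{KL79} have two parabolic versions $P^+$ and $P^-$,
due to Deodhar \cite{Deo87}, and both are known explicitly for Hermitian symmetric pairs.
For Grassmannians, Lascoux and Sch\"utzenberger \cite{LS81} expressed $P^+$ by labelled trees,
and Brenti \cite{Bre02} expressed $P^-$ by Dyck partitions.
The other pairs were treated by Boe \cite{Boe} and Brenti \cite{Bre09}.
Shigechi and Zinn-Justin \cite{SZJ} recast the two Grassmannian formulas as two rules for tiling
the region between two paths. Their inversion formula was found independently by Kenyon and
Wilson \cite{KW}.

Shigechi \cite{Shi14} extended this picture to the pair $(B_N,A_{N-1})$ with unequal parameters
$t$ and $t_N$, which are either independent (Case A) or related by $t_N=t^m$ (Case B).
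His main theorem states that
\[
P^-=Q^{II}\qquad\text{and}\qquad P^+=Q^{I},
\]
where $Q^{I}$ and $Q^{II}$ are generating functions of tilings by ballot strips. He also writes
$Q^I$ as a sum over labellings of a tree.
For $P^-$, his proof computes the action of the Hecke generators on the various link patterns,
separately in the two cases; Case B needs an identity with a growing number of terms.
For $P^+$, it superposes tilings of the two kinds and cancels them. This cancellation relies on
structural results of \cite{SZJ} and, in Case B, on regluing strips.

Here we prove the same formulas without these computations. We let $t_N$ vary.
Appending an up step to a path gives a map from the module of rank $N-1$ with parameter $t/t_N$,
or equivalently $-t_N/t$, to the module of rank $N$ with parameter $t_N$.
This map commutes with the bar involution by a calculation in two tensor factors.
Together with the insertion of a peak, and one more insertion when $t_N=\pm1$, it builds the whole
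Kazhdan--Lusztig basis for $P^-$.
The transposes of the same three maps delete columns from tilings, and this gives $P^+$.
Cases A and B differ only in the sequence of parameters that is visited, and any other ordering of
the parameters is covered as well.

Several ingredients are taken from earlier work.
The insertion of a peak is the usual cup of the type $A$ theory \cite{FKK}, and its transpose is
the recursion of \cite{LS81}.
For Dyck tilings, the alternative between removing a box and contracting a peak is used in
\cite{JVK}, and a peak recursion for the inverse matrices is used in \cite{KKP}.
The insertion at $t_N=\pm1$ is the decorated cup of type $D$ \cite{CDV,LeS}.
A change of boundary parameter on passing to smaller rank is familiar from the localisation
functors of blob algebras; see \cite{KMP}.
Our contribution is to combine these into one induction for unequal parameters.
From the literature we use only the standard description of the parabolic modules and their
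Kazhdan--Lusztig bases. We do not discuss the additional factorization formulas of \cite{Shi14}.

Section~\ref{sec-KL} sets up the modules and proves their duality.
Section~\ref{sec-comb} describes the two kinds of tilings and proves that their generating
functions are mutually inverse.
The main theorem is proved in Section~\ref{sec-main}, as Theorems~\ref{thm-minus}
and~\ref{thm-plus}, and the tree formula in Section~\ref{sec-tree}.

\subsection*{Notations}
We write $\mathbb{N}=\{0,1,2,\ldots\}$. The letters $\U$ and $\D$ stand for the steps $(1,1)$
and $(1,-1)$.

\section{Kazhdan--Lusztig polynomials}
\label{sec-KL}

\subsection{Definitions}
Let $\Gamma$ be a totally ordered abelian group, written multiplicatively, and fix $t>1$ in
$\Gamma$. The ring $\mathbb{Z}[\Gamma]$ has the involution $\bar\gamma=\gamma^{-1}$.
Let $\Gamma_-=\{\gamma:\gamma<1\}$, and let $\mathbb{Z}[\Gamma_-]$ be its linear span.
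For $p=\pm\gamma$ with $\gamma\in\Gamma$, put $|p|=\gamma$.
The Hecke algebra $\mathcal{H}_N(p)$ has generators $T_1,\ldots,T_N$, the braid relations of type
$B_N$ (the bond of order four joining $N-1$ and $N$), and the relations
\[
(T_i-t_i)(T_i+t_i^{-1})=0,\qquad t_1=\cdots=t_{N-1}=t,\quad t_N=p .
\]

We call $p$ a \emph{boundary parameter} if $|p|\ge1$.
It determines a sequence of boundary parameters by $p_0=p$ and
\[
p_{k+1}=\begin{cases}-p_k/t,& |p_k|\ge t,\\ t/p_k,& 1<|p_k|<t.\end{cases}
\]
The sequence stops at the first index $m=m(p)$ with $p_m=\pm1$. If it never stops, we put
$m=\infty$. Thus $p_k^{-1}\in\pm\Gamma_-$ for $k<m$.
Replacing $p$ by $p_1$ shifts the sequence and lowers $m$ by one.
The two cases of \cite{Shi14} are as follows.
\begin{description}
\item[Case A] $\Gamma$ is free on $t$ and $p$, ordered lexicographically with $1<p<t$ and the
exponent of $t$ compared first. The sequence is $p,\,t/p,\,p,\,t/p,\ldots$, and $m=\infty$.
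\item[Case B] $\Gamma$ is generated by $t$, and $p=t^m$ with $m\ge1$.
Then $p_k=(-1)^kt^{m-k}$, and $m(p)=m$.
\end{description}
Until Section~\ref{sec-tree}, $p$ is an arbitrary boundary parameter.

\subsection{The coset space}
A \emph{path} is a word $\lambda$ of length $N$ in $\U$ and $\D$, drawn from the origin.
Its height at vertex $i$ is $\lambda(i)$, and its step $j$ joins the vertices $j-1$ and $j$.
We write $\lambda\le\mu$ if $\lambda(i)\le\mu(i)$ for all $i$.
A \emph{box} is a point $(i,y)\in\mathbb{Z}^2$ with $i+y$ odd, pictured as a tilted square; it lies
in \emph{column} $i$.
For $\lambda\le\mu$, the region $\mu/\lambda$ consists of the boxes with $1\le i\le N$ and
$\lambda(i)<y<\mu(i)$.
Let $|\lambda|$ be the number of boxes of $\lambda/\D^N$. For a set $Z$ of boxes, put
$\bt(Z)=\prod_{(i,y)\in Z}t_i$.

The generator $s_i$ of the Weyl group exchanges the steps $i$ and $i+1$ if $i<N$, and $s_N$
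reverses the last step. This identifies paths with the cosets of the symmetric group $S_N$ in two
ways, indexed by a sign $\epsilon$.
For $\epsilon=-$, the identity coset is $\D^N$ and the Bruhat order is $\le$.
For $\epsilon=+$, the identity coset is $\U^N$ and the Bruhat order is $\ge$.
The binary strings of \cite{Shi14} have $(1,2)=(\D,\U)$ for $\epsilon=-$, and $(1,2)=(\U,\D)$ for
$\epsilon=+$.

\subsection{Parabolic Kazhdan--Lusztig polynomials}
The module $\M^\epsilon=\M_N^\epsilon(p)$ is induced from the character
$T_i\mapsto\epsilon t^\epsilon$ $(i<N)$. It has a basis $v_\lambda$ indexed by paths, with
\[
T_iv_\lambda=\begin{cases}
\epsilon t^\epsilon v_\lambda,& s_i\lambda=\lambda,\\
v_{s_i\lambda},& s_i\lambda\text{ is Bruhat larger than }\lambda,\\
v_{s_i\lambda}+(t_i-t_i^{-1})v_\lambda,& s_i\lambda\text{ is Bruhat smaller than }\lambda.
\end{cases}
\]
We recall the standard facts (\cite{Deo87}; see \cite{Lus83,Lus03} for unequal parameters).
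The module is generated by the vector of the identity coset.
It has a unique antilinear involution that fixes this vector and satisfies
$\overline{T_ix}=T_i^{-1}\bar x$, and this involution is unitriangular for the Bruhat order.
There are unique bar invariant vectors
\[
C^-_\mu=\sum_{\lambda\le\mu}\bt(\mu/\lambda)^{-1}P^-_{\lambda,\mu}\,v_\lambda\in\M^-,
\qquad
C^+_\lambda=\sum_{\mu\ge\lambda}\bt(\mu/\lambda)^{-1}P^+_{\mu,\lambda}\,v_\mu\in\M^+
\]
whose diagonal coefficients are $1$ and whose other coefficients lie in $\mathbb{Z}[\Gamma_-]$.
This defines $P^\pm$; we extend them by zero to all pairs of paths.

The module and its involution make sense for every $p\in\pm\Gamma$, and they involve $p$ only
through $p-p^{-1}$. Hence
\begin{equation}\label{eq-same}
\M_N^\epsilon(p)=\M_N^\epsilon(-p^{-1}),\quad\text{with the same bar involution.}
\end{equation}

The following duality is well known for equal parameters (see \cite{KL79,Soe97}), and the usual
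argument works in general.

\begin{theorem}\label{thm-dual}
We have
$\sum_\mu(-1)^{|\mu|-|\lambda|}P^+_{\mu,\lambda}P^-_{\mu,\nu}=\delta_{\lambda,\nu}$.
\end{theorem}

\begin{proof}
Pair $\M^+$ with $\M^-$ bilinearly by
$\langle v_\lambda,v_\mu\rangle=(-1)^{|\lambda|}\delta_{\lambda,\mu}$.
Then $\langle x,T_iy\rangle=\langle-T_i^{-1}x,y\rangle$.
Indeed, on a path fixed by $s_i$ both operators act by $-t^{-1}$.
On a pair $\lambda<s_i\lambda$, with $d=t_i-t_i^{-1}$, the operator $T_i$ on $\M^-$, the operator
$-T_i^{-1}$ on $\M^+$ and the pairing have the matrices
\[
\begin{pmatrix}0&1\\1&d\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\-1&d\end{pmatrix},\qquad
\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Consider the vectors $y$ such that $\langle\bar x,\bar y\rangle=\overline{\langle x,y\rangle}$ for
all $x$. They form a submodule, since for such a $y$
\[
\langle\bar x,\overline{T_iy}\rangle=\langle-T_i\bar x,\bar y\rangle
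=\overline{\langle-T_i^{-1}x,y\rangle}=\overline{\langle x,T_iy\rangle}.
\]
By unitriangularity this submodule contains $v_{\D^N}$, because $\D^N$ is the largest coset for
$\epsilon=+$. So it is all of $\M^-$.
Therefore $\langle C^+_\lambda,C^-_\nu\rangle-(-1)^{|\lambda|}\delta_{\lambda,\nu}$ is bar
invariant. It also lies in $\mathbb{Z}[\Gamma_-]$, so it is zero.
\end{proof}

\section{Combinatorics}
\label{sec-comb}

\subsection{Ballot strips}
A \emph{ribbon} is a nonempty sequence of boxes in consecutive columns, each one north-east or
south-east of the one before. These moves form a word in $\U$ and $\D$, its \emph{shape}.
A ribbon \emph{crosses step $j$} if it meets the columns $j-1$ and $j$, and it is \emph{anchored}
if it ends in column $N$.
A \emph{ballot strip}, or just a strip, is a ribbon with no box lower than its first box.
It has \emph{length} $(l,k)$ and \emph{rise} $k$ if its shape has $l$ down steps and $l+k$ up steps.
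The \emph{cover} of a strip $\cS$ is the set of boxes outside $\cS$, in columns $\le N$, that are
obtained from a box of $\cS$ by adding $(0,2)$, $(-1,1)$ or $(1,1)$.

A \emph{configuration} is a partition of $\mu/\lambda$ into strips that obeys Rule 0 below.
The sets $\Conf^{I}(\lambda,\mu)$ and $\Conf^{II}(\lambda,\mu)$ consist of the configurations that
also obey Rules Ia, Ib and Rules IIa, IIb, respectively.
\begin{description}
\item[Rule 0] A strip of positive rise is anchored.
\item[Rule Ia] The translate of a strip by $(0,-2)$ misses $\mu/\lambda$ or lies in one strip.
\item[Rule Ib] For $k\ge m$, the number of anchored strips of length $(l,k)$ is even if $k-m$ is
even, and is zero if $k-m$ is odd.
\item[Rule IIa] The cover of a strip misses $\mu/\lambda$ or lies in one strip.
\item[Rule IIb] Let $\cS$ be an anchored strip of length $(l,k)$ with $k\ge m$.
If $k-m$ is even, an anchored strip of length $(l',k+1)$ with $l'\ge l$ lies just above $\cS$.
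If $k-m$ is odd, an anchored strip of length $(l',k-1)$ with $l'\le l$ lies just below $\cS$.
\end{description}
In Cases A and B these are the rules of \cite{Shi14}. The word ``anchored'' in Rules Ib and IIb
matters only for $m=0$, a value that our induction will reach.

Let $h_i=(\mu(i)-\lambda(i))/2$ be the number of boxes in column $i$ of $\mu/\lambda$.
Give these boxes the \emph{levels} $1,\ldots,h_i$, from the bottom up.

\begin{lemma}\label{lem-level}
The partitions of $\mu/\lambda$ into ribbons that obey Rule Ia are in bijection with the integer
sequences $(n_1,\ldots,n_N)$ such that $0\le n_j\le\min(h_{j-1},h_j)$.
The ribbons are formed by joining the boxes of level $r$ in the columns $j-1$ and $j$ whenever
$r\le n_j$. In particular, they are parallel to $\lambda$.
\end{lemma}

\begin{proof}
Lower two consecutive boxes of a ribbon by $2$. By Rule Ia, either both leave the region or they
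are again consecutive boxes of a ribbon. Repeating this, we see that the two boxes have the same
level, and that all pairs below them are joined too.
Conversely, in a partition formed from $(n_j)$, lowering a ribbon of level $r$ puts it inside a
ribbon of level $r-1$, or outside the region if $r=1$.
\end{proof}

\subsection{Generating functions}
Put $\omega(\cS)=t^{-1}$ if the strip $\cS$ is not anchored. If it is anchored and has rise $k$, put
\[
\omega(\cS)=\begin{cases}
p_k^{-1},&k<m,\\ 1,&k-m\in2\mathbb{N},\\ t^{-1},&k-m\in2\mathbb{N}+1.
\end{cases}
\]

\begin{defn}
For $\lambda\le\mu$ we set
\begin{align*}
X_{\lambda,\mu}&=\sum_{\mathcal{C}\in\Conf^{I}(\lambda,\mu)}\ \prod_{\cS\in\mathcal{C}}(-\omega(\cS)),
&Q^{I}_{\lambda,\mu}&=(-1)^{|\mu|-|\lambda|}\,\bt(\mu/\lambda)\,X_{\lambda,\mu},\\
Y_{\lambda,\mu}&=\sum_{\mathcal{C}\in\Conf^{II}(\lambda,\mu)}\ \prod_{\cS\in\mathcal{C}}\omega(\cS),
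&Q^{II}_{\lambda,\mu}&=\bt(\mu/\lambda)\,Y_{\lambda,\mu}.
\end{align*}
All four are zero if $\lambda\not\le\mu$.
\end{defn}

A strip $\cS$ of length $(l,k)$ has $2l+k+1$ boxes. So it contributes the factor
$\bt(\cS)\omega(\cS)$ to $Q^{II}$, and $(-1)^k$ times this factor to $Q^I$.
For $k\ge m$ the sign $(-1)^k$ can be dropped, by Rule Ib.
Write $\sigma=+1$ for Rule I and $\sigma=-1$ for Rule II. The factors then become
\begin{equation}\label{eq-wt}
\begin{aligned}
&\text{Case A:}&&\begin{cases}t^{2l+k},&k\text{ even},\\
-\sigma t^{2l+k-1}p^2,&k\text{ odd},\end{cases}\\
&\text{Case B:}&&\begin{cases}\sigma^kt^{2l+2k},&k<m,\\ t^{2l+k+m},&k-m\in2\mathbb{N},\\
t^{2l+k+m-1},&k-m\in2\mathbb{N}+1.\end{cases}
\end{aligned}
\end{equation}
These are the weights of \cite{Shi14}, so $Q^I$ and $Q^{II}$ are the generating functions defined
there.

\subsection{Link patterns}
Match the up and down steps of a path $\mu$ as opening and closing brackets.
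Let $a_0,a_1,\ldots$ be the unmatched up steps, from right to left.
The \emph{links} of $\mu$ are
\begin{itemize}
\item the matched pairs, of weight $t^{-1}$;
\item the single steps $\{a_k\}$ with $k<m$, of weight $p_k^{-1}$;
\item the pairs $\{a_k,a_{k+1}\}$ with $k-m\in2\mathbb{N}$, of weight $t^{-1}$.
\end{itemize}
For a set $L$ of links, let $\mu^L$ be the path obtained by reversing all their steps, and let
$\omega(L)$ be the product of their weights. As in \cite{Shi14}, we define
\[
\varpi(\mu)=\sum_L\omega(L)\,v_{\mu^L}\in\M^-_N(p).
\]

\begin{lemma}\label{lem-II}
We have $\varpi(\mu)=\sum_\lambda Y_{\lambda,\mu}v_\lambda$.
\end{lemma}

\begin{proof}
For an up step $a$ of $\mu$, let $J(a)$ be the interval of columns $[a,a'-1]$ if $a$ is matched
with $a'$, and $[a,N]$ if $a$ is unmatched.
Reversing $a$, together with its partner if it has one, lowers the path by $2$ in exactly these
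columns. Two such intervals are disjoint or nested. If they are nested, the larger one also
contains the columns $\le N$ adjacent to the smaller one.

Given a set $A$ of up steps, hang from $\mu$ one strip parallel to $\mu$ over each $J(a)$,
$a\in A$, with longer strips above shorter ones.
These strips fill the region between $\mu$ and the path obtained by the reversals.
The strip of a matched step is not anchored and has rise $0$, and the strip of $a_k$ is anchored
and has rise $k$.
The cover of a strip lies in the next strip above it, or above $\mu$ if there is none.
So Rules 0 and IIa hold.

Conversely, take a configuration that obeys Rule IIa, and a strip $\cS$ of shape $z$ in it.
The cover of $\cS$ is a ribbon that starts one column further left. Its shape is $\U z$ if $\cS$ is
anchored, and $\U z\D$ otherwise. We claim that the cover, and hence $\cS$, is parallel to $\mu$.
If the cover lies in a strip, that strip has more boxes than $\cS$, and the claim follows by
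descending induction on the number of boxes.
If the cover misses $\mu/\lambda$, it runs immediately above $\mu$, because it lies above $\lambda$
and each of its boxes touches $\cS$.
So $\mu$ has the factor $\U z$ or $\U z\D$ at this position, and $\cS$ lies over an interval $J(a)$.
In every column, each strip is strictly shorter than the one above it.
Thus the configuration comes from a unique set $A$.

Rule IIb now says that, for $k-m\in2\mathbb{N}$, the set $A$ contains both of $a_k$ and $a_{k+1}$
or neither. This means that $A$ is the set of up steps of a set $L$ of links.
The product of the $\omega(\cS)$ is then $\omega(L)$.
\end{proof}

\subsection{Inversion}
A \emph{block} of a path is a factor $b$ of one of the following three kinds.
\[
\begin{array}{c|c|c|c|c|c}
&b&\text{position and condition}&b^*&c&p'\\ \hline
\text{(i)}&\U\D&\text{anywhere}&\D\U&t^{-1}&p\\
\text{(ii)}&\U&\text{at the end, if }m\ge1&\D&p^{-1}&p_1\\
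\text{(iii)}&\U\U&\text{at the end, if }m=0&\D\D&t^{-1}&p
\end{array}
\]
Fix the kind and the position of a block, and let $N'$ be $N$ minus its number of steps.
If a path $\mu$ contains $b$ at this position, let $\mu'$ be $\mu$ with $b$ deleted, and let
$\mu^*$ be $\mu$ with $b$ replaced by $b^*$. Define the linear map
\[
\Phi:\M^-_{N'}(p')\longrightarrow\M^-_N(p),\qquad \Phi(v_{\mu'})=v_\mu+c\,v_{\mu^*}.
\]
A prime on $\varpi$ or $X$ will indicate the parameter $p'$.
The block is a link of $\mu$ of weight $c$. The other links of $\mu$ are those of $\mu'$ for the
parameter $p'$, with the same weights. Hence
\begin{equation}\label{eq-rec}
\varpi(\mu)=\Phi(\varpi'(\mu')).
\end{equation}
The only paths with no block are $\D^N$ and, if $m=0$, the path $\D^{N-1}\U$.
They have no links, so $\varpi(\mu)=v_\mu$ for them.

\begin{example}
\upshape
For $p=t^2$ the sequence of parameters is $t^2,-t,1$. Writing words as tensor products, two
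insertions of kind (ii) and one of kind (iii) give
\[
\varpi(\D\U\U\U\U)=v_\D\otimes(v_{\U\U}+t^{-1}v_{\D\D})\otimes(v_\U-t^{-1}v_\D)
\otimes(v_\U+t^{-2}v_\D).
\]
\end{example}

\begin{lemma}\label{lem-I}
Suppose that $\mu$ contains the block $b$. Then
\[
X_{\lambda,\mu}+c\,X_{\lambda,\mu^*}=\begin{cases}
X'_{\lambda',\mu'},&\text{if $\lambda$ contains $b$ at the same position},\\
0,&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\le\mu$, since otherwise all terms vanish.
The region $Z=\mu/\mu^*$ has one box in (i) and (ii). In (iii) it has two boxes in column $N$ and
one in column $N-1$.
Call an element of $\Conf^I(\lambda,\mu)$ \emph{loose} if each box of $Z$ is one of its strips.
Call it \emph{tight} if $\lambda$ contains $b$ at the same position, and every strip that meets a
column of a vertex of $b$ crosses all the steps of $b$.
It cannot be both. We first show that it is one of the two.

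Let $i$ be the highest vertex of the block of $\mu$.
If $h_i=0$, then $\lambda\le\mu$ forces $\lambda$ to coincide with $\mu$ along $b$, and the
configuration is tight.
Otherwise, let $\cS$ be the strip that contains the top box of column $i$.
Since $\cS$ stays below $\mu$, it consists of top boxes in the columns of $b$.
If $\cS$ crosses all the steps of $b$, the configuration is tight by Lemma~\ref{lem-level}.
If it does not, then $\cS$ is a single box.
In (i), this is because a strip cannot begin with $\D$, and by Rule 0 cannot end with $\U$ before
column $N$. In (ii) it is immediate. In (iii), the only other possibility is the shape $\U$, which
Rule Ib excludes.
So the configuration is loose in (i) and (ii).

In (iii), the single boxes in column $N$ are those of level greater than $n_N$. Their number is
even by Rule Ib, so they include the top two.
Then $h_{N-1}\ge h_N-1>n_N$, so column $N-1$ has a top box, and this box ends its strip.
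That strip cannot end with $\U$, by Rule 0, or with $\D$, since it lies below $\mu$.
So it is a single box, and the configuration is loose.

Removing $Z$ is a bijection from the loose configurations to $\Conf^I(\lambda,\mu^*)$; both sets
are empty if $\lambda\not\le\mu^*$.
Indeed, the numbers $n_j$ do not change. Rule Ib is not affected either, since the anchored strips
removed are one of rise $0<m$ in (ii), and two of equal length in (iii).
The product of $-\omega$ over the removed strips is $-c$.
So the loose configurations contribute $-cX_{\lambda,\mu^*}$ to $X_{\lambda,\mu}$.

Finally, suppose that $\lambda$ contains $b$. In a tight configuration, delete $b$ from $\lambda$,
from $\mu$ and from every strip that crosses it.
The inverse operation inserts $b$ into both paths, and into every strip that meets the column of
insertion. Both operations preserve Rule Ia, by Lemma~\ref{lem-level}.
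They also preserve the properties of being a ballot strip and of being anchored, and whether two
anchored strips start in the same column, that is, have the same length.
In (i), the rises do not change. In (ii) and (iii), deletion lowers the rise of every anchored
strip by $1$ and by $2$ respectively.
In each case Rule 0, Rule Ib and $\omega$ for $p$ turn into Rule 0, Rule Ib and $\omega$ for $p'$.
So the tight configurations contribute $X'_{\lambda',\mu'}$.
\end{proof}

\begin{theorem}[Inversion formula]\label{thm-inv}
We have $\sum_\mu X_{\lambda,\mu}Y_{\mu,\nu}=\delta_{\lambda,\nu}$. Equivalently,
\[
\sum_\mu(-1)^{|\mu|-|\lambda|}Q^I_{\lambda,\mu}Q^{II}_{\mu,\nu}=\delta_{\lambda,\nu}.
\]
\end{theorem}

\begin{proof}
Let $F_\lambda$ be the linear form $v_\mu\mapsto X_{\lambda,\mu}$.
By Lemma~\ref{lem-II}, we must show that $F_\lambda(\varpi(\nu))=\delta_{\lambda,\nu}$.
We use induction on $N$, for all boundary parameters together.

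Suppose that $\nu$ has a block. Lemma~\ref{lem-I} says that $F_\lambda\Phi=F'_{\lambda'}$ if
$\lambda$ has the same block, and that $F_\lambda\Phi=0$ otherwise.
The claim follows from \eqref{eq-rec}.

If $\nu$ has no block, then $F_\lambda(\varpi(\nu))=X_{\lambda,\nu}$, which is $1$ for
$\lambda=\nu$. The only case with $\lambda<\nu$ is $\lambda=\D^N$, $\nu=\D^{N-1}\U$ and $m=0$.
There the region is one box in column $N$, so $X_{\lambda,\nu}=0$ by Rule Ib.
\end{proof}

\section{Kazhdan--Lusztig polynomials \texorpdfstring{$P^\pm$}{P}}
\label{sec-main}

\subsection{Module \texorpdfstring{$\M^-$}{M-}}
Identify $\M^-_N(p)$ with $V^{\otimes N}$, where $V$ has the basis $v_\U,v_\D$, and put
\[
\eta=v_{\U\D}+t^{-1}v_{\D\U},\qquad \xi_p=v_\U+p^{-1}v_\D .
\]
The operators $E_i=T_i+t_i^{-1}$ commute with the bar involution.
For $i<N$, the operator $E_i$ acts on the factors $i$ and $i+1$ by a map $E$, and $E_N$ acts on the
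last factor by a map $B_p$, where
\begin{gather*}
Ev_{\U\U}=Ev_{\D\D}=0,\qquad Ev_{\D\U}=\eta,\qquad Ev_{\U\D}=t\eta,\\
B_pv_\D=\xi_p,\qquad B_pv_\U=p\,\xi_p .
\end{gather*}
For $w\in V$ and $q=t/p$, these formulas give at once
\begin{gather}
(E\otimes1)(w\otimes\eta)=\eta\otimes w,\qquad
(1\otimes E)(\eta\otimes w)=w\otimes\eta,\label{eq-zig}\\
E(v_\D\otimes\xi_p)=\eta,\qquad E(v_\U\otimes\xi_p)=q\eta,\qquad
(1\otimes B_p)\eta=\xi_q\otimes\xi_p.\label{eq-bdry}
\end{gather}

\begin{lemma}\label{lem-bar}
Each of the maps $\Phi$ commutes with the bar involution.
\end{lemma}

\begin{proof}
The source of $\Phi$ is spanned by the bar invariant vectors $E_{j_1}\cdots E_{j_r}v_{\D^{N'}}$.
So it is enough to show that $\Phi(v_{\D^{N'}})$ is bar invariant, and that each $\Phi E_j$ equals
$G\Phi$ for some product $G$ of the operators $E_i$.

(i) Let $\Phi_i$ insert $\eta$ as the factors $i$ and $i+1$. Clearly $\Phi_1E_j=E_{j+2}\Phi_1$.
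By \eqref{eq-bdry} and \eqref{eq-zig}, we have $\Phi_1(v_{\D^{N-2}})=E_1E_2\cdots E_Nv_{\D^N}$.
This settles $\Phi_1$. The other $\Phi_i$ follow, since $\Phi_{i+1}=E_{i+1}\Phi_i$ by
\eqref{eq-zig}.

(ii) Here $\Phi(x)=x\otimes\xi_p$. Since $p_1$ is $q$ or $-q^{-1}$, we may take the source to be
$\M^-_{N-1}(q)$, by \eqref{eq-same}.
We have $\Phi(v_{\D^{N-1}})=E_Nv_{\D^N}$, and $\Phi E_j=E_j\Phi$ for $j\le N-2$.
By \eqref{eq-bdry},
\[
(1\otimes B_p)E(w\otimes\xi_p)=B_qw\otimes\xi_p\qquad(w\in V).
\]
So the last generator of the source satisfies $\Phi E_{N-1}=E_NE_{N-1}\Phi$.

(iii) Now $p=\pm1$. Hence $T_N$ simply reverses the last step, and $T_N=T_N^{-1}$ commutes with
the bar involution. The claim follows from (i), since $\Phi=T_N\Phi_{N-1}$.
\end{proof}

\begin{theorem}\label{thm-minus}
We have $C^-_\mu=\varpi(\mu)$ and $P^-_{\lambda,\mu}=Q^{II}_{\lambda,\mu}$.
\end{theorem}

\begin{proof}
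The vector $v_{\D^N}$ is bar invariant, and for $m=0$ so is $v_{\D^{N-1}\U}=T_Nv_{\D^N}$.
By \eqref{eq-rec}, Lemma~\ref{lem-bar} and induction on $N$, every $\varpi(\mu)$ is bar invariant.
Reversing links lowers the path, and every link has weight in $\pm\Gamma_-$.
Hence $\varpi(\mu)=C^-_\mu$. The second formula is now Lemma~\ref{lem-II}.
\end{proof}

\subsection{Module \texorpdfstring{$\M^+$}{M+}}

\begin{theorem}\label{thm-plus}
We have $P^+_{\mu,\lambda}=Q^I_{\lambda,\mu}$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm-dual} and~\ref{thm-inv}, the matrices with $(\lambda,\mu)$ entries
$(-1)^{|\mu|-|\lambda|}P^+_{\mu,\lambda}$ and $(-1)^{|\mu|-|\lambda|}Q^I_{\lambda,\mu}$ are
inverse to $P^-$ and to $Q^{II}$ respectively.
These last two matrices are equal by Theorem~\ref{thm-minus}.
\end{proof}

\begin{example}
\upshape
The region $\U\U/\D\U$ is either two single boxes or one strip of length $(0,1)$.
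So $P^+_{\U\U,\D\U}=1-tp/p_1$ if $m\ge2$.
This is $1-p^2$ when $1<p<t$, as in Case A, and $1+t^2$ whenever $p>t$.
For $p=t$, Rule Ib excludes the strip and the polynomial is $1$.
\end{example}

\section{Binary tree}
\label{sec-tree}

\subsection{Notations}
We now restrict to Cases A and B and recall the trees of \cite{Shi14}, which extend those of
\cite{LS81,Boe}.
Fix $\lambda\le\mu$, and let $a_0,a_1,\ldots$ now be the unmatched up steps of the lower path
$\lambda$. The \emph{span} of an up step consists of the steps from it to its partner, or from it
to step $N$ if it is unmatched.

In Case A, the rooted tree has one edge for each up step of $\lambda$. The descendants of an edge
are the other up steps in its span.
The leaf edges are the up steps $j$ that are not followed by an up step, and such an edge has
\emph{capacity} $h_j$.
A \emph{labelling} puts numbers $n_e\in\mathbb{N}$ on the edges. They must increase weakly away
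from the root, and must not exceed the capacities on the leaf edges.
We put $\theta_e=t^2$ if $e$ is matched, $\theta_{a_k}=-p^2$ if $k$ is even, and
$\theta_{a_k}=-t^2/p^2$ if $k$ is odd.

For $k\ge1$ such that $a_{k-1}$ exists, take the longest fully matched word that stands
immediately before $a_{k-1}$.
Let $e_1,\ldots,e_s$ be the first steps of its indecomposable factors, from right to left, and put
$e_0=a_{k-1}$. We call $e_0,\ldots,e_s$ the \emph{$k$-th chain}.

In Case B, we contract the edges $a_m,a_{m+2},\ldots$ of the above tree, none of which is a leaf
edge. We put $\theta_e=t^2$ on all remaining edges.
A labelling must satisfy one more condition: in the $k$-th chain, for each $k\in m+2\mathbb{N}$,
\begin{equation}\label{eq-par}
n_{e_j}\text{ is even whenever }n_{e_j}\le n_{e_i}\text{ for all }i<j.
\end{equation}
In particular $n_{e_0}$ is even. In the terms of \cite{Shi14}, $e_0$ is an edge marked with a plus,
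and the chain follows the dotted arrows.

In both cases, let $R_{\lambda,\mu}$ be the sum of $\prod_e\theta_e^{n_e}$ over all labellings.

\begin{theorem}\label{thm-tree}
In Cases A and B, we have $P^+_{\mu,\lambda}=Q^I_{\lambda,\mu}=R_{\lambda,\mu}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-tree}}
We show that the labels are the numbers $n_j$ of Lemma~\ref{lem-level}.
A ribbon parallel to $\lambda$ is a ballot strip exactly when every down step that it crosses is
matched with an up step that it crosses.
Such a strip obeys Rule 0 exactly when it crosses the whole span of every up step that it crosses.
The ribbons that cross step $j$ have the levels $1,\ldots,n_j$. So these two conditions say that
\begin{itemize}
\item $n_j=0$ if $j$ is an unmatched down step;
\item $n_j=n_{j'}$ if $j$ is matched with $j'$;
\item $n_j\le n_{j'}$ if $j'$ is an up step in the span of the up step $j$.
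\end{itemize}
Thus $(n_j)$ is determined by its values on up steps, and these increase weakly away from the root.

The numbers $h_j$ cannot increase along an up step of $\lambda$, or decrease along a down step.
Start from an up step or a matched down step $j$, and climb $\lambda$ to the nearest leaf edge $e$.
Then $n_j\le n_e$ and $h_e\le\min(h_{j-1},h_j)$, with equality if $j=e$.
So the bounds of Lemma~\ref{lem-level} are equivalent to the capacity bounds.
This identifies the configurations that obey Rule Ia with the labellings of the uncontracted tree.

A strip of length $(l,k)$ crosses $l$ matched up steps and the steps $a_0,\ldots,a_{k-1}$.
In Case A, the product of their $\theta_e$ is the weight \eqref{eq-wt} of the strip.
Since $n_e$ strips cross $e$, Case A follows.

In Case B we must translate Rule Ib. Put $n_{a_k}=0$ if $a_k$ does not exist.
An anchored strip of rise $k\ge1$ begins with a step of the $k$-th chain, and its length
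determines this step and is determined by it.
The number of anchored strips that cross $e_j$ is $g_j=\min(n_{e_0},\ldots,n_{e_j})$.
So the numbers of anchored strips that begin with $e_0,\ldots,e_s$ are
\[
g_0-g_1,\quad\ldots,\quad g_{s-1}-g_s,\quad g_s-n_{a_k}.
\]
They are nonnegative, and their sum is $n_{a_{k-1}}-n_{a_k}$.

For $k-m\in2\mathbb{N}+1$, Rule Ib therefore says that $n_{a_{k-1}}=n_{a_k}$.
This is the contraction of the edges $a_m,a_{m+2},\ldots$.
For $k-m\in2\mathbb{N}$, it says that all the differences are even.
Here $n_{a_k}=n_{a_{k+1}}$ is either zero or the number $g_0$ of the $(k+2)$-th chain.
By descending induction on $k$, the rule is thus equivalent to all $g_j$ in these chains being
even, which is \eqref{eq-par}.

Finally, a strip of length $(l,k)$ crosses $l+k$ remaining edges if $k<m$, and $l+(k+m)/2$ of them
if $k-m\in2\mathbb{N}$. The product of their $\theta_e$ is again the weight \eqref{eq-wt}.
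So $Q^I_{\lambda,\mu}=R_{\lambda,\mu}$, and Theorem~\ref{thm-plus} gives the other equality. \qed

\end{document}
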